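\documentclass{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Lifting the cohomology of some non-liftable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

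\begin{abstract}
Let $X$ be a smooth projective variety in odd characteristic, not assumed to be liftable, and let $X'\to X$ be a tame cyclic cover branched along a smooth ample divisor. We show that $H^*(X')/H^*(X)$ is a direct summand of the cohomology of a pure motive in characteristic zero with good reduction. For the primitive cohomology of $X$ itself we obtain a lifting whose monodromy operator has square zero. The proof uses a $p$-adic method of stationary phase.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety in characteristic $p$ need not come from characteristic zero. This was discovered by Serre \cite{serre}, and Achinger and Zdanowicz \cite{az} found very simple rational examples. The cohomology of their examples is spanned by algebraic cycles, so it comes from characteristic zero although the varieties do not. Since cohomology is often all that one wants to carry from one characteristic to the other, one would like to know how general this is.

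\begin{question}
Is the $\ell$-adic cohomology of every smooth projective variety in characteristic $p$ a direct summand of the cohomology of a pure motive in characteristic zero with good reduction?
\end{question}

Over a finite field, Honda--Tate theory accounts for all Frobenius eigenvalues. The question is therefore mainly about function fields, that is, about the local systems attached to families. The obvious strategy is to dominate the given variety by a liftable one, but van Dobben de Bruyn \cite{vddb} constructed a surface which is not dominated by any smooth proper liftable variety. Moreover, Hu and Zhang \cite{hz} recently showed that the $\ell$-adic cohomology \emph{ring} can obstruct lifting. As far as we know, positive answers over function fields have been available only for motives built out of varieties which lift.

In this paper we give a positive answer for the cohomology created by a ramified cover of an \emph{arbitrary} variety. Let $X$ be smooth and projective of dimension $n\geq 2$, with $p>2$ or $n$ even, and let $B\subset X$ be a smooth ample divisor. We prove the following.
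\begin{enumerate}
\item If $X'\to X$ is a cyclic cover of degree prime to $p$, \'etale outside $B$ and totally ramified along $B$, then $H^*(X')/H^*(X)$ lifts with good reduction (Corollary~\ref{cor:good}, which also treats non-abelian covers).
\item The primitive cohomology of $X$ is a subquotient of the cohomology of a pure motive in characteristic zero on which every element $\sigma$ of inertia satisfies $(\sigma-1)^2=0$. The rank of $\sigma-1$ is at most the dimension of the vanishing cohomology of $B$ (Corollary~\ref{cor:all}).
\end{enumerate}
In particular, (1) applies to covers of van Dobben de Bruyn's surface, which no smooth proper liftable variety dominates. Both statements follow from Theorem~\ref{thm:main}.

We do not settle the Question in full, since we cannot remove the monodromy in (2). Also, good reduction is meant in the sense of N\'eron--Ogg--Shafarevich: the whole cohomology of the motive is unramified. We do not produce a smooth proper model.

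The proof consists of two constructions. The first one starts from a lifting of the affine variety $X'\setminus B'$, where $B'$ is the preimage of $B$. Nothing is known about this lifting at infinity, but a thin neighbourhood of its set of integral points has an explicit semistable model. The second construction disposes of everything outside this neighbourhood. We twist by a wildly ramified rank one local system, which behaves like the exponential of a general polynomial of large degree. The cohomology then splits into the contribution of the neighbourhood and one quadratic Gauss sum for each remaining critical point of the polynomial. Neither alterations nor resolution of singularities in mixed characteristic are needed.

Thin neighbourhoods of this kind go back to Monsky and Washnitzer \cite{mw}, and the exponential sums we meet are of the type studied by Deligne \cite[\S 8]{weil1} and Katz \cite{katz}. The second construction is modelled on the stationary phase formula for sums modulo $p^m$ (see e.g.\ \cite{df}). Exponential sheaves on rigid spaces were studied by Ramero \cite{ramero}.

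\subsection{Notation}
The field $k$ is perfect of characteristic $p$, for example the perfection of a function field. We put $W=W(k)$ and fix a prime $\ell\neq p$. The letter $K$ denotes a finite extension of $W[1/p]$, which we enlarge when necessary, and $\Gamma_K=\Gal(\overline K/K)$. Representations of $\Gal(\bar k/k)$ are viewed as unramified representations of $\Gamma_K$. Cohomology is geometric, with coefficients in $\Ql$ unless stated otherwise, and $\chi$ is the Euler characteristic. Subscripts denote isotypic parts for finite groups. We write $\cL_\psi(f)$ for the Artin--Schreier sheaf of a function $f$, and $\Psi$ for the nearby cycles of the constant sheaf.

A representation $V$ of $\Gal(\bar k/k)$ \emph{lifts with good reduction} if, for some $K$, it is a direct summand of a finite sum of representations $H^*(Y)_\theta$ of the following kind: $Y$ is a smooth $K$-variety with an action of a finite group, $\theta$ is an irreducible representation of this group, and
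\[
H^*_c(Y)_\theta\longrightarrow H^*(Y)_\theta
\]
is an isomorphism of \emph{unramified} representations of $\Gamma_K$. This map factors through the cohomology of any smooth compactification of $Y$, so $H^*(Y)_\theta$ is a direct summand of the latter. In this sense it is the cohomology of a pure motive.

\section{The first construction}\label{sec:first}

We fix a smooth projective geometrically connected variety $X$ of dimension $n\geq2$ over $k$ and a smooth ample divisor $B$, and put $U=X\setminus B$. Let $U'\to U$ be a geometrically connected finite \'etale Galois cover with group $G$, tamely ramified along $B$. The trivial cover is allowed. Let $X'$ be the normalization of $X$ in $U'$, and $B'$ the reduced preimage of $B$. By Abhyankar's lemma, $X'$ is smooth, $B'\to B$ is \'etale, and $B$ pulls back to $e_0B'$ with $p\nmid e_0$. Being smooth and ample, $B'$ is geometrically irreducible. Let
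\[
\iota\colon H^n_c(U')\longrightarrow H^n(U')
\]
be the natural map.

\begin{thm}\label{thm:main}
Suppose that $p>2$ or that $n$ is even. Then there exist a field $K$, a power $q$ of $p$, a smooth affine $K$-variety $Y$ of dimension $n$ with an action of $G\times\mu_q$, and a character $\kappa$ of $\mu_q$, such that $E=H^n(Y)_\kappa$ has the following properties.
\begin{enumerate}[a)]
\item The map $H^i_c(Y)_\kappa\to H^i(Y)_\kappa$ is an isomorphism for all $i$, and both sides vanish for $i\neq n$.
\item There are $G\times\Gamma_K$-equivariant maps $\alpha\colon H^n_c(U')\to E$ and $\beta\colon E\to H^n(U')$ with $\beta\alpha=\iota$.
\item For every $\sigma$ in the inertia group of $K$ we have $(\sigma-1)E\subseteq\alpha(\ker\iota)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:good}
Under the same assumptions, let $\rho$ be an irreducible representation of $G$ with no nonzero invariants under the inertia group of $B'$. Then $H^*(X')_\rho$ lifts with good reduction. In particular, if $X'\to X$ is totally ramified along $B$, then $H^*(X')/H^*(X)$ lifts with good reduction.
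\end{cor}

\begin{proof}
The inertia group of $B'$ acts trivially on $B'$, so $H^*(B')_\rho=0$. Hence $H^*_c(U')_\rho=H^*(X')_\rho=H^*(U')_\rho$, and these groups live in degree $n$ because $U'$ is affine. By (b), $H^n(X')_\rho$ is a direct summand of $E_\rho$, and by (c), $E_\rho$ is unramified.
\end{proof}

\begin{cor}\label{cor:all}
Under the same assumptions, take $G$ trivial. Then $H^n_{\rm prim}(X)$ is a subquotient of $E$. Every $\sigma$ in the inertia group satisfies $(\sigma-1)^2=0$ on $E$, and $\sigma-1$ has rank at most $b_{n-1}(B)-b_{n-1}(X)$.
\end{cor}

\begin{proof}
By the weak and hard Lefschetz theorems, $\iota$ has image $H^n_{\rm prim}(X)$ and kernel $H^{n-1}(B)/H^{n-1}(X)$. Moreover, inertia acts trivially on the image of $\alpha$.
\end{proof}

The proof of Theorem~\ref{thm:main} occupies this section and the next.

By \cite{elkik} or \cite[Tag 07M8]{stacks}, $U$ lifts to the spectrum of a smooth $W$-algebra $A$. The $G$-torsor $U'$ lifts to the henselization of $A$ along $p$ \cite[Tag 09ZS]{stacks}. So, after replacing $A$ by an \'etale $A$-algebra with the same reduction, it lifts to a $G$-torsor $\Spec A'\to\Spec A$. We may assume that $\Spec A$ is connected. Then every connected component of $\Spec (A'\otimes_W\cO_K)$ meets the special fibre, so $A'\otimes_W\cO_K$ is a domain for every $K$. We write $V=\Spec (A'\otimes_WK)$.

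Choose generators $z_1=1,z_2,\ldots,z_r$ of the $W$-algebra $A$ whose reductions span $H^0(X,\cO(e_1B))$, where $e_1B$ is very ample and $p\nmid e_1$. Put $e=e_0e_1$. The ring
\[
S=\bigoplus_{i\geq0}H^0(X',\cO(iB'))\,t^i\subset k[U'][t]
\]
is a finitely generated domain of dimension $n+1$, and $S/t$ is a domain of dimension $n$. Choose a finite family of generators $x_j$ of the $W$-algebra $A'$, with weights $w_j\geq1$, such that the elements $\bar x_jt^{w_j}$ lie in $S$ and generate it together with $t$. We arrange that the weighted family is $G$-stable and contains each $z_i$ with weight $e$.

Let $M$ be a large integer, $\tau=p^{1/M}$ and $R=W[\tau]$. Consider the $\mathbb Z$-graded domain
\[
\widetilde S=R[\,t,\ s,\ x_jt^{w_j}\,]\subset (A'\otimes_WR)[t^{\pm1}],\qquad s=\tau t^{-1}.
\]
Its part of degree zero is $\widetilde S_0=R[\tau^{w_j}x_j]$. We put
\[
\cC=\Spec\widetilde S_0,\qquad \cX=\Proj\widetilde S_{\geq0}.
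\]
Both are $G$-equivariant models of $V$, and $\cX\to\cC$ is projective.

\begin{prop}\label{prop:model}
For all sufficiently large $M$ the following hold.
\begin{enumerate}
\item The special fibre of $\cC$ is the cone $C=\Spec S/t$ over $B'$. In particular, $\cC$ is smooth over $R$ away from the vertex $o$ of $C$.
\item The scheme $\cX$ is strictly semistable. Its special fibre consists of $X'$ and a second component $L$, meeting along $B'$. The preimage of $o$ is $X'$, and
\[
\cX\setminus X'=\cC\setminus\{o\},\qquad \cX\setminus L=\Spec (A'\otimes_WR).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take finitely many homogeneous relations defining $S$ in terms of $t$ and the $\bar x_jt^{w_j}$, and lift them to homogeneous polynomials over $W$. If $f$ is one of them, of degree $i$, then $f(1,x)=p\,g(x)$ in $A'$ for some polynomial $g$ over $W$. Suppose that $M$ exceeds the weighted degrees of all these $g$. Since $p=s^Mt^M$, we get
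\[
f(t,xt^w)=s^Mt^{M+i}g(x)\in st\,\widetilde S .
\]
We therefore have surjections $S\to\widetilde S/s$ and, multiplying the relations by $s^i$, also $S/t\to\widetilde S_0/\tau$. The elements $s$ and $\tau$ are not units, since they are not units in $(A'\otimes R)[t^{\pm1}]$. By the principal ideal theorem and the dimension formula, the two targets have dimensions $n+1$ and $n$. The sources are domains of the same dimensions, so both surjections are isomorphisms. As $C\setminus\{o\}$ is a $\Gm$-torsor over $B'$, this proves (1).

Let $T\subset\Spec\widetilde S$ be the complement of the common zeros of the elements of positive degree. Near every point of $T$ there is a homogeneous unit of degree one. Indeed, where $s\neq0$ we take $s^{-1}$, and where $s=0$ we use that $\cO(iB')$ is globally generated for all large $i$. Hence $T\to\cX$ is a $\Gm$-torsor, and $s$ and $t$ define Cartier divisors on $\cX$. The first is $\Proj S=X'$. We call the second $L$; it meets $X'$ in $\Proj S/t=B'$. Their sum is the special fibre because $st=\tau$. The two complements are as stated, since $\widetilde S[1/s]=\widetilde S_0[s^{\pm1}]$ and $\widetilde S[1/t]=(A'\otimes R)[t^{\pm1}]$. Finally, $X'$ and $B'$ are smooth, so along $X'$ the scheme $\cX$ is regular and $X'+L$ has strict normal crossings.
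\end{proof}

The complex $\cP=\Psi_{\cC}[n]$ is a perverse sheaf on $C_{\bar k}$, constant away from $o$ \cite[\S4]{illusie}. Let $i$ be the inclusion of $o$.

\begin{prop}\label{prop:vertex}
There are $G\times\Gamma_K$-equivariant maps
\[
i_*H^n_c(U')\xrightarrow{\ \alpha\ }\cP\xrightarrow{\ \beta\ }i_*H^n(U')
\]
with $\beta\alpha=\iota$. For $\sigma$ in the inertia group we have $\sigma-1=\alpha\nu_\sigma\beta$ on $\cP$, for some linear map $\nu_\sigma\colon H^n(U')\to\ker\iota$.
\end{prop}

\begin{proof}
Let $j\colon U'\to X'$ be the inclusion. Since $\cX$ is semistable, the $*$-restriction of $\Psi_{\cX}$ to $X'$ is $Rj_*\Ql$ (cf.\ \cite[\S3]{illusie}). By duality, its $!$-restriction is $j_!\Ql$. Proper base change for $\cX\to\cC$ identifies $i^!\cP\to i^*\cP$ with the natural map $R\Gamma_c(U')[n]\to R\Gamma(U')[n]$. Thus $i_*H^n_c(U')$ is the largest subobject of $\cP$ supported at $o$, and $i_*H^n(U')$ is the largest such quotient. This defines $\alpha$ and $\beta$.

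The endomorphism $\sigma-1$ vanishes away from $o$. Its image is therefore supported at $o$, and it factors as $\alpha\nu_\sigma\beta$ with $\nu_\sigma\colon H^n(U')\to H^n_c(U')$. Inertia acts trivially on $H^n(U')$, so $\iota\nu_\sigma\beta=\beta(\sigma-1)=0$. As $\beta$ is surjective, $\iota\nu_\sigma=0$.
\end{proof}

Let $P$ be a form of degree $d$ in $z_1,\ldots,z_r$ with coefficients in $\cO_K$, viewed as a function on $V$. We call $P$ \emph{admissible} if $p\nmid d$ and its reduction $\bar P$, as a section of $\cO(de_1B)$, cuts out a smooth divisor on $B$. For $p\nmid d$ this is a nonempty open condition on the reduction of the form, by Bertini's theorem. We let $Z\subset B'$ be the preimage of this divisor, which is again smooth, and we put
\[
D=de,\qquad \varphi=\tau^DP,\qquad \delta=(-1)^n\bigl(\chi(U')-D\,\chi(B'\setminus Z)\bigr).
\]
Since $\varphi=P(\tau^ez)$, the function $\varphi$ is regular on $\cC\otimes\cO_K$. Its reduction $\bar\varphi$ is homogeneous of degree $D$ on $C$ and defines $Z$. The next proposition shows that $\delta$ counts two different things.

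\begin{prop}\label{prop:count}
Let $P$ be admissible.
\begin{enumerate}
\item The map $H^*_c(C,\cP\otimes\cL_\psi(\bar\varphi))\to H^*(C,\cP\otimes\cL_\psi(\bar\varphi))$ is an isomorphism. Both sides live in degree zero and have dimension $\delta$.
\item Every critical point of $P$ in $\cC(\cO_{\overline K})\subset V(\overline K)$ is an integral point of $\Spec A'$. Counted with multiplicity, there are $\delta$ such points.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Compactify $C$ by adding a copy of $B'$ at infinity. Near a point at infinity we can write $\bar\varphi=u/v^D$, where $v$ is an equation of the boundary and $u,v$ are part of a system of \'etale coordinates. At points of $Z$ this is the smoothness of $Z$. Elsewhere it is achieved by multiplying $v$ by a unit, because $p\nmid D$ and $n\geq2$.

We claim that the $!$- and $*$-extensions of $\cL_\psi(u/v^D)$ across $v=0$ agree. This can be checked after pushing forward along the finite map $(u,v)\mapsto(u,w)=(u,v^D)$. The sheaf then becomes $\cL_\psi(u/w)$ tensored with a sheaf on the $w$-line. The line $w=0$ maps isomorphically to the $u$-line, so the claim follows from the equality of the $!$- and $*$-Fourier transforms \cite[1.3.1.1]{laumon}. This gives the isomorphism. As $C$ is affine, Artin vanishing shows that only degree zero occurs.

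By the proof of Proposition~\ref{prop:vertex}, the vertex contributes $(-1)^n\chi(U')$ to the Euler characteristic. Let $C^\circ=C\setminus\{o\}$. Over $\Gm$, the map $\bar\varphi\colon C^\circ\to\Aff^1$ becomes a product after extracting a $D$-th root, so its direct images are lisse and tame there. The Grothendieck--Ogg--Shafarevich formula gives
\[
\chi_c(C^\circ,\cL_\psi(\bar\varphi))=\chi_c(C^\circ\cap\bar\varphi^{-1}(0))-\chi_c(\bar\varphi^{-1}(1))=0-D\,\chi(B'\setminus Z),
\]
because the first fibre is a $\Gm$-torsor over $Z$ and the second is a $\mu_D$-torsor over $B'\setminus Z$.

(2) The function $P$ is a section of $\cO(DL)$ on $\cX\otimes\cO_K$, so $dP$ is a section of the rank $n$ vector bundle $\Omega^1_{\cX/R}(\log)\otimes\cO(DL)$. Its restriction to $X'$ is the section $d\bar P$ of $\Omega^1_{X'}(\log B')(DB')$. Locally $\bar P=u/v^D$, where now $v$ is an equation of $B'\subset X'$, and
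\[
v^Dd\bar P=du-Du\,\frac{dv}{v}.
\]
This does not vanish on $B'$, since $p\nmid D$ and $Z$ is smooth. For the same reasons $d\bar\varphi$ has no zeros on $L\setminus B'=C^\circ$. Hence the zero scheme of $dP$ meets the special fibre of $\cX$ in a closed subscheme of $X'$ disjoint from $B'$, which is finite as $B'$ is ample. Being cut out by $n$ equations, the zero scheme is flat at these points.

Since $\cC(\cO_{\overline K})=\cX(\cO_{\overline K})$, it remains to compute a top Chern class. With $h=D[B']$, whose restriction to $B'$ is $[Z]$, we have
\begin{align*}
c_n\bigl(\Omega^1_{X'}(\log B')(DB')\bigr)&=c_n\bigl(\Omega^1_{X'}(\log B')\bigr)+D\int_{B'}\sum_{i\geq0}h^i\,c_{n-1-i}(\Omega^1_{B'})\\
&=c_n\bigl(\Omega^1_{X'}(\log B')\bigr)+D\,c_{n-1}\bigl(\Omega^1_{B'}(\log Z)\bigr)=\delta.\qedhere
\end{align*}
\end{proof}

\section{Second construction}\label{sec:second}

We keep the notation of \S\ref{sec:first}. We shall choose $M$, then $d$, then $P$, and finally $q$. For $x\in V(\overline K)$ put $\|x\|=\max_j|z_j(x)|\geq1$. As $A'$ is finite over $A=W[z]$, the integral points of $\Spec A'$ are those with $\|x\|=1$, and each $|x_j(x)|$ is bounded by a fixed power of $\|x\|$.

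Take any $M_0$ for which Proposition~\ref{prop:model} holds. By the last remark, there is $b>1$ such that all points with $\|x\|\leq b$ are integral points of the corresponding model $\cC$. Proposition~\ref{prop:count}(2) now gives:
\begin{equation}\label{eq:gap}
\text{\emph{an admissible $P$ has $\delta$ critical points with $\|x\|=1$, and none with $1<\|x\|\leq b$.}}
\end{equation}
It is essential that $b$ does not depend on $d$. We call the critical points with $\|x\|>b$ \emph{outer}.

We now fix $M$ so large that Proposition~\ref{prop:model} holds and $|\tau|^{-2e}\leq b$. Let $\Delta_0\subset V^{\rm an}$ be the generic fibre of the completion of the corresponding $\cC$. This is an affinoid domain on which $\|x\|\leq|\tau|^{-e}<b$. Let $Q_0(v)$ be the quadratic form $v_1v_2+\cdots+v_{n-1}v_n$ if $n$ is even, and $v_1^2+\cdots+v_n^2$ if $n$ is odd. By our assumption on $p$, its reduction is nondegenerate.

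\begin{prop}\label{prop:outer}
For every sufficiently large $d$ prime to $p$ there is an admissible form $P$ of degree $d$ which satisfies the conclusion of Lemma~\ref{lem:lefschetz} and has the following property. Each outer critical point $x$ has an affinoid neighbourhood $\Delta_x$, isomorphic to the closed unit polydisc with coordinates $v$, on which $\varphi-\varphi(x)$ is integral with reduction $Q_0(v)$. The $\Delta_x$ are disjoint from each other and from $\Delta_0$.
\end{prop}

\begin{proof}
Choose $P$ by Lemma~\ref{lem:hessian}, imposing admissibility and the open condition of Lemma~\ref{lem:lefschetz}. Let $x$ be an outer critical point. We write $a\lesssim a'$ if $a\leq\|x\|^ca'$ for a constant $c$ independent of $d$ and $x$. Since $\|x\|>b>1$, fixed constants such as $|2|$ are absorbed by this notation. Put
\[
\Lambda=|\tau|^D\|x\|^d\geq\|x\|^{d/2}.
\]

By Lemma~\ref{lem:chart}, $x$ is the centre of a polydisc with coordinates $u$ and radius $\varepsilon=\|x\|^{-c_0}$ on which $\|\cdot\|$ is constant. On this polydisc $|\varphi|\leq\Lambda$. So the homogeneous parts of the expansion $\varphi-\varphi(x)=\sum_{i\geq2}\varphi_i(u)$ have coefficients bounded by $\Lambda\varepsilon^{-i}$. Thus the Hessian matrix has entries $\lesssim\Lambda$, and by Lemma~\ref{lem:hessian} its determinant is $\gtrsim\Lambda^n$.

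Diagonalize $\varphi_2$ by the Gram--Schmidt process. At each step we use a basis vector, or a sum of two basis vectors, on which the form is largest. The change of basis and its inverse are then bounded by a power of $|2|^{-1}$ depending only on $n$. The diagonal coefficients are $\lesssim\Lambda$ and their product is $\gtrsim\Lambda^n$, so each of them is $\gtrsim\Lambda$. After enlarging $K$, we obtain a matrix $T$ with
\[
\varphi_2(Tv)=Q_0(v),\qquad \|T\|\lesssim\Lambda^{-1/2}.
\]
The coefficients of $\varphi_i(Tv)$ are at most $\Lambda(\|T\|/\varepsilon)^i\leq\Lambda(\|x\|^c\Lambda^{-1/2})^i$. If $d$ is large, then $\|T\|<\varepsilon$ and this bound is less than $1$ for all $i\geq3$. Hence $\Delta_x=\{u=Tv:|v|\leq1\}$ has the required form. It is disjoint from $\Delta_0$ because $\|\cdot\|>b$ on it.

It remains to separate the $\Delta_x$. The linear part of the gradient of $\varphi$ has size $\gtrsim\Lambda|u|$, and the rest has size at most $\Lambda\varepsilon^{-3}|u|^2$. So $x$ is the only critical point in the polydisc with $|u|\leq\|x\|^{-c_1}$, for a constant $c_1$. Suppose that $\Delta_{x'}$ meets $\Delta_x$. Then $\|x'\|=\|x\|$, and on each of the two domains every $z_j$ varies by $\lesssim\Lambda^{-1/2}$. As the $u_i$ are translates of some of the $z_j$, we get $|u|\lesssim\Lambda^{-1/2}$ on $\Delta_{x'}$. Now $\Delta_{x'}$ is connected, and the polydisc around $x$ is a connected component of $\{|u|\leq\varepsilon\}$. For large $d$ it follows that $x'$ lies in this polydisc with $|u(x')|\leq\|x\|^{-c_1}$, so $x'=x$.
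\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $P$ as in Proposition~\ref{prop:outer}, and let $\delta'$ be the number of its outer critical points. Let $\zeta$ be a primitive $p$-th root of unity, and put
\[
q=p^m,\qquad a=p^{m-1}(\zeta-1)^p,
\]
with $m$ so large that $|a\varphi(x)|<1$ for all critical points $x$. Enlarge $K$ to contain $\mu_q$, and define
\[
Y=\{(x,w)\in V\times\Gm:\ w^q=1+a\varphi(x)\}.
\]
Since $\varphi$ is $G$-invariant, $G\times\mu_q$ acts on $Y$. Let $\kappa$ be a faithful character of $\mu_q$. The $\kappa$-part of the cohomology of $Y$ is the cohomology of a rank one Kummer sheaf $\cE$ on $V^\circ=V\setminus\varphi^{-1}(-1/a)$. The value $-1/a$ is not critical. By Lemma~\ref{lem:lefschetz} and \eqref{eq:gap}, the groups $H^*_c(V^\circ,\cE)$ and $H^*(V^\circ,\cE)$ live in degree $n$ and have dimension $\delta+\delta'$.

The domains $\Delta_0$ and $\Delta_x$ lie in $V^\circ$. By Lemma~\ref{lem:kummer}, after enlarging $K$, the sheaf $\cE$ extends to their formal models. Its reduction is $\cL_\psi(\bar\varphi)$ on $C$ and $\cL_\psi(Q_0)$ on $\Aff^n$, respectively. By \S\ref{sec:affinoid} and Proposition~\ref{prop:count}(1),
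\[
H^n_c(\Delta_0,\cE)\xrightarrow{\ \sim\ }H^n(\Delta_0,\cE)=H^0(C,\cP\otimes\cL_\psi(\bar\varphi))=:E_0,
\]
and this space has dimension $\delta$. Likewise
\[
H^n_c(\Delta_x,\cE)\xrightarrow{\ \sim\ }H^n(\Delta_x,\cE)=H^n(\Aff^n,\cL_\psi(Q_0))
\]
is the one-dimensional unramified representation attached to a quadratic Gauss sum.

Letting $\Delta$ run over $\Delta_0$ and the $\Delta_x$, consider the maps
\[
\bigoplus_\Delta H^n_c(\Delta,\cE)\longrightarrow H^n_c(V^\circ,\cE)\longrightarrow H^n(V^\circ,\cE)\longrightarrow\bigoplus_\Delta H^n(\Delta,\cE).
\]
The domains are disjoint, so the composite is diagonal, and hence an isomorphism. All four spaces have dimension $\delta+\delta'$. Therefore all three maps are isomorphisms, which proves (a).

The maps involving $\Delta_0$ are $G$-equivariant. So we get a decomposition $E=E_0\oplus E_1$ of $G\times\Gamma_K$-modules, where $E_1$ is the kernel of the restriction to $\Delta_0$. As a $\Gamma_K$-module, $E_1$ is $\bigoplus_xH^n(\Delta_x,\cE)$, so it is unramified. Finally, apply the functor $H^0(C,-\otimes\cL_\psi(\bar\varphi))$ to Proposition~\ref{prop:vertex}. Since $\bar\varphi(o)=0$, this functor sends a skyscraper sheaf at $o$ to its stalk. We obtain (b) and (c) for $E_0$, and hence for $E$.
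\end{proof}

\begin{remark}
Let $X$ be the surface of \cite{vddb}, descended to a finite field. Let $H$ be a very ample divisor on it and $m\geq2$ an integer prime to $p$. The smooth members of $|mH|$ give a family of cyclic covers $X'$ of degree $m$. No member of this family over $\overline{\mathbb F}_p$ is dominated by a smooth proper liftable variety. Nevertheless, Corollary~\ref{cor:good} applied at the generic point shows that the Galois representation of the local system $H^2(X')/H^2(X)$ lifts with good reduction. As $H$ grows, this accounts for all of the cohomology of $X'$ except a part of bounded dimension.
\end{remark}

\begin{remark}
The proof of Corollary~\ref{cor:good} shows that $H^n(U')_\rho$ lifts with good reduction whenever $\iota$ is injective on the $\rho$-part. The second construction contributes nothing to the monodromy. What separates Corollary~\ref{cor:all} from a full answer to the Question is the map $\nu_\sigma$ of Proposition~\ref{prop:vertex}.
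\end{remark}

\section{Technical background}

This section contains the facts used above on the cohomology of affinoid domains (\S\ref{sec:affinoid}), the reduction of Kummer covers (\S\ref{sec:kummer}), and general polynomials (\S\ref{sec:lefschetz} and \S\ref{sec:estimates}).

\subsection{Cohomology of affinoid domains}\label{sec:affinoid}
We regard analytic spaces as adic spaces and use Huber's \'etale cohomology \cite{huber}. An affinoid domain is then an open subspace, and cohomology with compact support is covariant for open immersions. We need two comparison theorems \cite[\S\S3.5, 3.8, 5.7]{huber}.
\begin{enumerate}
\item For a local system with finite monodromy on a $K$-variety, $H^*$ and $H^*_c$ do not change under analytification.
\item Let $\cZ$ be a separated $\cO_K$-scheme of finite type with special fibre $\cZ_s$, and let $\Delta$ be the generic fibre of its completion. Let $\cL$ be a local system with finite monodromy on $\cZ$. Then
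\[
H^*(\Delta,\cL)=H^*(\cZ_s,\Psi\otimes\cL),\qquad H^*_c(\Delta,\cL)=H^*_c(\cZ_s,\Psi\otimes\cL).
\]
\end{enumerate}
These identifications respect Galois actions and the maps from $H^*_c$ to $H^*$. They are stated for finite coefficients, and we pass to the limit. A local system on the completion of $\cZ$ is determined by its reduction, and Artin--Schreier covers of affine schemes lift. So (2) applies to the sheaves of \S\ref{sec:second}.

\subsection{From Kummer to Artin--Schreier}\label{sec:kummer}
The following is a variant of a well-known degeneration, cf.\ \cite{sos}. As before, $q=p^m$, $\lambda=\zeta-1$ and $a=p^{m-1}\lambda^p$.

\begin{lemma}\label{lem:kummer}
Let $c\in K$ satisfy $|ac|<1$, and suppose that $K$ contains $\mu_q$ and a $q$-th root of $1+ac$. Let $\cE$ be the sheaf attached to the cover $w^q=1+a(c+y)$ of the disc $|y|\leq1$ and to a faithful character of $\mu_q$. Then $\cE$ extends to the formal affine line, with reduction $\cL_\psi(y)$ for a nontrivial character $\psi$.
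\end{lemma}

\begin{proof}
Dividing by $1+ac$ and rescaling $y$ by this $1$-unit, we may assume that $c=0$. Since $|\lambda^p|<|p|^{1/(p-1)}$, we can form
\[
\exp\bigl(p^{1-m}\log(1+ay)\bigr)=1+\lambda^py',
\]
where $y'\in\cO_K\langle y\rangle$ has the same reduction as $y$. This is a $p^{m-1}$-th root of $1+ay$. So the cover is induced from the $\mu_p$-cover $w^p=1+\lambda^py'$ along the inclusion $\mu_p\subset\mu_q$. Substituting $w=1+\lambda\xi$ and dividing by $\lambda^p$ gives a monic integral equation with reduction $\xi^p-\xi=y$.
\end{proof}

\subsection{Pencils on affine varieties}\label{sec:lefschetz}
In the rest of this section, $V$ is a finite \'etale cover of a smooth closed $n$-dimensional subvariety of $\Aff^r_K$ on which the coordinate $z_1$ equals $1$. Forms of degree $d$ in $z$ are then the same as polynomials of degree at most $d$ in $z_2,\ldots,z_r$. We put $\|x\|=\max_j|z_j(x)|$.

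\begin{lemma}\label{lem:lefschetz}
Let $P$ be a form of degree $d\geq1$ in a suitable dense Zariski open set. Then $P$ has finitely many critical points on $V$, all nondegenerate. Let $c$ be a non-critical value and $\cE$ the pullback under $P$ of a nontrivial rank one Kummer sheaf on $\Aff^1\setminus\{c\}$. Then $H^*(V\setminus P^{-1}(c),\cE)$ and $H^*_c(V\setminus P^{-1}(c),\cE)$ live in degree $n$, and their dimension is the number of critical points.
\end{lemma}

\begin{proof}
We may work over $\mathbb C$. After a Veronese embedding, $P$ is a general affine-linear function on a smooth closed subvariety of affine space, so its critical points are nondegenerate. Choose a Whitney stratification of the projective closure in which the boundary is a union of strata. The axis of the pencil is a general hyperplane in the hyperplane at infinity, so it is transversal to these strata. By Thom's first isotopy lemma, $P$ is locally trivial at infinity, and the same holds on the finite cover $V$. Hence $RP_*\Ql$ is locally constant away from the critical values, and each critical point contributes one vanishing cycle, in degree $n$.

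Tensor $RP_*\Ql$ with the Kummer sheaf. The result has no cohomology on a small punctured disc around $c$. As the disc is enlarged, the cohomology changes only by the vanishing cycles at the critical values. This proves the claim for $H^*$, and Poincar\'e duality gives it for $H^*_c$.
\end{proof}

\subsection{Uniform charts and Hessians}\label{sec:estimates}

\begin{lemma}\label{lem:chart}
For every $b>1$ there is a constant $c_0$ with the following property. For $x\in V(\overline K)$ with $\|x\|\geq b$, there are indices $j_1,\ldots,j_n$ such that the functions $u_i=z_{j_i}-z_{j_i}(x)$ identify the connected component of $x$ in $\{|u|\leq\|x\|^{-c_0}\}$ with the closed polydisc of that radius. On this component $|z_j-z_j(x)|\leq1$ for all $j$.
\end{lemma}

\begin{proof}
We use the notation $\lesssim$ from the proof of Proposition~\ref{prop:outer}. Since $z$ is finite, any fixed regular function on $V$ is $\lesssim1$ at $x$. Since $z$ is unramified, $V$ is covered by finitely many principal open sets $\{g\neq0\}$, each standard \'etale over $\Aff^n$ by means of $n$ of the $z_j$, say $z'$. The coordinate ring of such a set is $(K[z',v]/(F))[1/h]$, with $\partial F/\partial v$ invertible.

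The functions $g$ generate the unit ideal, so one of them has $|g(x)|\gtrsim1$. On the corresponding open set, the values of $v$, $1/h$ and $(\partial F/\partial v)^{-1}$ at $x$ are $\lesssim1$. Hensel's lemma gives a section of $z'$ through $x$ over a polydisc of radius $\gtrsim1$. Each $z_j$ is a fixed polynomial in $z'$, $v$ and $1/h$, so it varies by at most $1$ after shrinking to another radius $\gtrsim1$. The image of the section is closed in the preimage of the polydisc, and it is open because $z'$ is \'etale along it.
\end{proof}

\begin{lemma}\label{lem:hessian}
Let $d\geq2$. There is a form $P$ of degree $d$ with coefficients in $\cO_{\overline K}$ such that
\[
|\det\Hess_uP(x)|\geq|2|^n\,\|x\|^{n(d-4)}
\]
for every critical point $x$ of $P$ and every system of \'etale coordinates $u_i=z_{j_i}-z_{j_i}(x)$ at $x$. Moreover, $P$ and its reduction can be taken in any prescribed dense Zariski open sets.
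\end{lemma}

\begin{proof}
All the requirements on $P$ are first-order conditions in the language of valued fields, with parameters in $\overline K$. The theory of algebraically closed nontrivially valued fields is model complete \cite{robinson}. So it suffices to find $P$ over some algebraically closed valued extension $\Omega$ of $\overline K$. Let $N$ be the number of coefficients. We take them integral, with residues algebraically independent over $\bar k$. The two open conditions then hold.

Let $x\in V(\Omega)$ be a critical point and $F=\overline K(x)$. The residue field $\widetilde F$ of $F$ has transcendence degree at most $n$ over $\bar k$. The forms with coefficients in $\cO_F$ which are critical at $x$ make up a saturated submodule $\Sigma\subset\cO_F^N$ of rank $N-n$. As $\cO_F$ is a valuation ring, $\Sigma$ is a free direct summand. So the coordinates $c_1,\ldots,c_{N-n}$ of $P$ in a basis of $\Sigma$ lie in $\cO_\Omega$.

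The field $\widetilde F(\bar c_1,\ldots,\bar c_{N-n})$ contains the residues of the coefficients of $P$, so it has transcendence degree at least $N$ over $\bar k$. Hence the $\bar c_i$ are algebraically independent over $\widetilde F$. Consequently, for any polynomial $\Phi$ over $F$ in the $c_i$, the value $|\Phi(P)|$ is the Gauss norm of $\Phi$. In particular, $|\Phi(P)|\geq|\Phi(Q)|$ for every $Q\in\Sigma$.

We apply this to $\Phi=\det\Hess_u(\,\cdot\,)(x)$. Choose $j$ with $|z_j(x)|=\|x\|$, and take
\[
Q=z_j(x)^{-2}\,z_j^{\,d-2}\sum_{i=1}^n\bigl(z_{j_i}-z_{j_i}(x)z_1\bigr)^2 .
\]
This form has integral coefficients and is critical at $x$, and its Hessian matrix there is $2z_j(x)^{d-4}$ times the identity.
\end{proof}

\begin{thebibliography}{vDdB21}

\bibitem[AZ17]{az} P.~Achinger and M.~Zdanowicz, \emph{Some elementary examples of non-liftable varieties}, Proc. Amer. Math. Soc. \textbf{145} (2017).

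\bibitem[DF97]{df} R.~D\k{a}browski and B.~Fisher, \emph{A stationary phase formula for exponential sums over $\mathbb Z/p^m\mathbb Z$ and applications to ${\rm GL}(3)$-Kloosterman sums}, Acta Arith. \textbf{80} (1997).

\bibitem[Del74]{weil1} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974).

\bibitem[vDdB21]{vddb} R.~van Dobben de Bruyn, \emph{A variety that cannot be dominated by one that lifts}, Duke Math. J. \textbf{170} (2021).

\bibitem[Elk73]{elkik} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973).

\bibitem[HZ26]{hz} R.~Hu and S.~Zhang, \emph{Non-liftable varieties via \'etale cohomology rings}, arXiv:2607.18588.

\bibitem[Hub96]{huber} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[Ill94]{illusie} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque \textbf{223} (1994).

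\bibitem[Kat80]{katz} N.~M.~Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).

\bibitem[Lau87]{laumon} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987).

\bibitem[MW68]{mw} P.~Monsky and G.~Washnitzer, \emph{Formal cohomology. I}, Ann. of Math. \textbf{88} (1968).

\bibitem[Ram98]{ramero} L.~Ramero, \emph{On a class of \'etale analytic sheaves}, J. Algebraic Geom. \textbf{7} (1998).

\bibitem[Rob56]{robinson} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[SOS89]{sos} T.~Sekiguchi, F.~Oort, and N.~Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[Ser61]{serre} J.-P.~Serre, \emph{Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961).

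\bibitem[Sta]{stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\end{thebibliography}

\end{document}
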